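\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\ri{\mathrm{i}}
\def\re{\mathrm{e}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\sK{\mathsf{K}}
\def\sO{\mathsf{\Omega}}
\def\app{\mathrm{app}}

\begin{document}

\begin{center}
\textbf{\Large Failure of multiphase Whitham modulation theory}\\[2mm]
\textbf{\Large in the absence of integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Multiphase Whitham theory requires a continuous family of multiphase
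wavetrains. It is proved that a generalized Korteweg--de Vries equation has such
a family at small amplitude, over some open set of wavenumbers and mean values,
only if its flux is a polynomial of degree at most three on that range. These are
the integrable cases. The corresponding result is proved for nonlinear
Schr\"odinger equations, and for coupled ones, with two phases beyond those
generated by symmetry. In the non-integrable cases every open set of parameters
contains a resonance which a small modulated wavetrain cannot cross: if it does,
its distance from every exact solution stays bounded below in the limit of slow
modulation. These resonances have arbitrarily high order. The main step is to
show that their coefficients do not vanish, which for the scalar equations is done
by combining conservation laws with a $p$-adic estimate.
\end{abstract}

\section{Introduction}

Whitham modulation theory represents a solution of a dispersive wave equation by
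a wavetrain whose parameters drift slowly \cite{w74}. In the $N$-phase version of
\textsc{Ablowitz \& Benney}~\cite{ab70} the approximation is
\begin{equation}\label{ansatz}
u^\eps_\app(x,t)=U\big(\eps^{-1}\Theta(X,T);X,T\big)\,,\qquad X=\eps x\,,\quad T=\eps t\,,
\end{equation}
where $U$ is $2\pi$-periodic in each of its $N$ phase arguments. With $(X,T)$
frozen, $U$ is supposed to be an exact wavetrain with wavenumbers
$k=\partial_X\Theta$ and frequencies $\omega=-\partial_T\Theta$. Averaging the
Lagrangian over the phases gives a function $\mathscr L(\omega,k)$ and the Whitham
modulation equations (WMEs)
\[
\partial_Tk+\partial_X\omega=0\,,\qquad
\partial_T\mathscr L_\omega-\partial_X\mathscr L_k=0\,,
\]
to which equations for mean values are added when needed. The theory therefore
presupposes wavetrains for an open set of parameters, and it predicts exact
solutions close to \eqref{ansatz} for small $\eps$.

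There are two settings in which the multiphase theory is on firm ground. For
integrable equations the wavetrains are the finite-gap solutions \cite{dmn}.
Their WMEs were found for the Korteweg--de Vries (KdV) equation by
\textsc{Flaschka, Forest \& McLaughlin}~\cite{ffm}, and they govern its zero
dispersion limit \cite{ll,dvz}. In the second setting all the phases are generated
by a symmetry. Validity for plane waves of the nonlinear Schr\"odinger (NLS)
equation is due to \textsc{D\"ull \& Schneider}~\cite{ds09} (see \cite{bkz} for
Sobolev data). \textsc{Bridges, Kostianko \& Schneider}~\cite{bks} proved it for
two-phase plane waves of non-integrable coupled NLS (CNLS) equations.

One phase that is not generated by a symmetry leads to an ordinary differential
equation for the profile. Two such phases lead to small divisors, as was noticed
at the outset \cite{ab70,a72}. This does not in itself decide anything. Integrable
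equations have the same small divisors, and there they are cancelled by the
numerators, a point developed by \textsc{Dubrovin}~\cite{dub}. KAM theory gives
quasi-periodic solutions for Cantor sets of parameters (e.g.\ \cite{bbm,giu}), but
does not show that the gaps are real. The test of
\textsc{Zakharov \& Schulman}~\cite{zs} excludes extra integrals by exhibiting one
resonance with a non-zero coefficient, in practice of low order, but a small set of
wavenumbers will usually avoid all resonances of low order. Nor is there a general
principle to appeal to, since Hirota's method produces two-phase wavetrains for
bilinear equations with no requirement of integrability \cite{nak}. The question is
thus whether a non-integrable equation can have a multiphase Whitham theory in
\emph{some} range of wavenumbers, however narrow.

We answer this question at small amplitude for the generalized KdV (gKdV)
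equation, the NLS equation, and the CNLS equations of \cite{bks},
\begin{align}
&\partial_tu+\partial_x^3u+\partial_xf(u)=0\,,\tag{K}\\
&\ri\partial_t\Psi+\partial_x^2\Psi+g(|\Psi|^2)\Psi=0\,,\tag{S}\\
&\ri\partial_t\Psi_j+\partial_x^2\Psi_j+
\big(\gamma_j|\Psi_j|^2+\alpha|\Psi_{3-j}|^2\big)\Psi_j=0\,,\qquad j=1,2\,.\tag{C}
\end{align}
Here $f$ and $g$ are real and smooth, $g(0)=0$, $\gamma_j=\pm1$ and $\alpha\in\R$.
A small wavetrain is close to a sum of $N$ linear waves. In (K) it has a mean value
$\mu$, which need not be small. In (C), $N_j$ of the waves lie in the component
$\Psi_j$. Let $\cP$ be any non-empty open set of parameters $(\mu,k)$, with $\mu$
omitted for (S) and (C). The hypothesis is
\begin{equation}\label{H}
\begin{array}{lll}
\text{(K)}&N\ge2\,,&f''''(\mu)\ne0\ \text{at some point of }\cP\,;\\[1mm]
\text{(S)}&N\ge3\,,&g^{(j)}(0)\ne0\ \text{for some }j\ge2\,;\\[1mm]
\text{(C)}&N_1\ge3,\ N_2\ge1\,,\quad&\alpha\ne0\ \text{and}\ \alpha\ne\gamma_1\,.
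\end{array}
\end{equation}
In each case there are at least two phases beyond those due to gauge symmetry.
For (K) the hypothesis leaves out only the linear, KdV, modified KdV and Gardner
equations. For (S) with analytic $g$ it leaves out only the linear and cubic
equations. Every system (C) other than the decoupled and Manakov systems satisfies
the condition on $\alpha$ after a possible exchange of the components. Thus the
equations left out are integrable.

Under \eqref{H} we prove two statements. The first is that there is no continuous
family of small $N$-phase wavetrains over $\cP$. The second concerns exact
solutions. The set $\cP$ contains a resonance, of some order $L$, such that any
approximation \eqref{ansatz} of small amplitude $a$ which crosses it satisfies
\begin{equation}\label{lower}
\liminf_{\eps\to0}\ \|u^\eps-u^\eps_\app\|_{L^\infty}\ \ge\ c\,a^{L}>0
\end{equation}
for \emph{every} family $u^\eps$ of exact solutions. No choice of correctors,
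initial data or modulation equations removes this error, and analyticity of the
data does not help. In particular, the validity theorem of \cite{bks} does not
extend to general multiphase wavetrains of the same equations. The precise
statements are in \S\ref{sec-summary}. The closest rigidity theorems known to us
for (K) concern the opposite, solitary wave, limit: they are the results on
inelastic collisions of \textsc{Martel \& Merle}~\cite{mm} and
\textsc{Mu\~noz}~\cite{mun}.

The strategy goes back to Poincar\'e's treatment of resonant tori. The Stokes
expansion and its resonant coefficients are introduced in \S\ref{sec-formal}. In
\S\ref{sec-passage} it is shown that one resonance with a non-zero coefficient
interrupts every continuous path of wavetrains, in spite of the other small
divisors. Suitable resonances are located in \S\ref{sec-res}. The central
difficulty is that their coefficients are sums of very many terms of both signs,
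which cancel exactly in the integrable cases. It is resolved in
\S\ref{sec-nonzero}. There we move the resonance, $p$-adically, close to the point
where two wavenumbers coincide and the expansion is explicit. The comparison with
exact solutions is made in \S\ref{sec-exact}, and the appendix contains the
Diophantine estimates.
\medskip

\noindent{\bf Remarks.} (a) The amplitude $a$ is small but fixed as $\eps\to0$. How
small it must be depends on the resonance, and hence on $\cP$. (b) For $n\in\Z^N$
we write $|n|=\sum|n_j|$, and $e_j$ are the unit vectors. The symbols $C$, $c$ and
$O(\cdot)$ involve only constants independent of $a$ and $\eps$.

\section{Formal construction of multiphase wavetrains}\label{sec-formal}

All three equations have the form
\begin{equation}\label{pde}
\cE(u):=-\ri\partial_tu+\lambda(-\ri\partial_x)u+b(-\ri\partial_x)F(u)=0\,.
\end{equation}
For (K), $\lambda(K)=-K^3$, $b(K)=K$ and $F=f$. For (S) and (C), $\lambda(K)=K^2$,
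$b=-1$, and $F$ is the nonlinear term. A wavetrain is a function $U(kx-\omega t)$
with $k,\omega\in\R^N$ and
\[
U(\theta)=\mu+V(\theta)\,,\qquad V(\theta)=\sum_{n\in\Lambda}V_n\re^{\ri n\cdot\theta}\,,
\qquad \|V\|_s:=\sum_n(1+|n|)^s|V_n|\,.
\]
For (K), $V$ is real and $\Lambda=\Z^N\setminus\{0\}$. For (S) and (C), $\mu=0$ and
the harmonics are those allowed by the gauge symmetry. Thus
$\Lambda=\{n:\sum n_j=1\}$ for (S). For (C) the phases are divided into sets
$I_1,I_2$ of sizes $N_1,N_2$, the $i$th component of $V$ has its harmonics in
\[
\Lambda_i=\Big\{n:\ \sum_{j\in I_i}n_j=1\,,\ \sum_{j\notin I_i}n_j=0\Big\}\,,
\]
and $\Lambda=\Lambda_1\cup\Lambda_2$. The union is disjoint, so $n$ determines the
component and $V_n$ can be treated as a scalar.

The residual of a wavetrain has the Fourier coefficients
\begin{equation}\label{En}
E_n=\big(\lambda(n\cdot k)-n\cdot\omega\big)V_n+b(n\cdot k)F(U)_n\,,\qquad n\in\Lambda\,.
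\end{equation}
The wavetrain is called \emph{exact} if they all vanish. For $M\ge1$, let
$\cW(a,s,M)$ be the set of all $(\mu,k,\omega,V)$, exact or not, with
\begin{equation}\label{class}
|\mu|,|\omega|\le M\,,\qquad \|V\|_s\le Ma\,,\qquad |V_{e_j}|\ge a\quad(j=1,\dots,N)\,.
\end{equation}
These are the smooth wavetrains of amplitude about $a$ in which all $N$ waves are
present. Continuity of $V$ with respect to parameters always refers to the algebra
norm $\|\cdot\|_0$.

Let $G(V)$ consist of the terms of degree at least two in the Taylor series of
$F(\mu+V)$. It is a series in $V,\overline V$ with real coefficients. Define the
divisors and the nonlinear frequency shifts by
\[
D_n(k)=\lambda(n\cdot k)-\sum_jn_j\lambda(k_j)\,,\qquad
\eta_j=\omega_j-\lambda(k_j)-f'(\mu)k_j\,,
\]
where the last term is present only for (K). Then, formally,
\begin{equation}\label{En2}
E_n=\big(D_n(k)-n\cdot\eta\big)V_n+b(n\cdot k)\,G(V)_n\,.
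\end{equation}
Put $z_j=V_{e_j}$ and
$z^{[n]}=\prod_{n_j>0}z_j^{n_j}\prod_{n_j<0}\bar z_j^{\,-n_j}$. In the Stokes
expansion the leading term of $V_n$ is $v_nz^{[n]}$. Here $v_n=1$ for $|n|=1$, and
for $|n|\ge2$
\begin{equation}\label{rec}
D_nv_n+b(n\cdot k)R_n=0\,,\qquad
R_n:=\text{coefficient of }z^{[n]}\text{ in }G\Big(\sum_{n'\in\Lambda}v_{n'}z^{[n']}\Big)\,,
\end{equation}
with $z_j,\bar z_j$ regarded as independent variables. Only indices with
$|n'|<|n|$ contribute. Hence \eqref{rec} defines $R_n(\mu,k)$ as a real rational
function of $k$, smooth in $\mu$, whose denominator is a product of divisors
$D_{n'}$ with $2\le|n'|<|n|$. The expansion has a pole where $D_m=0$ and
$b(m\cdot k)R_m\ne0$.

\section{Passage through a resonance}\label{sec-passage}

A pole of a formal series does not by itself exclude a wavetrain, since the
resonant harmonic might saturate nonlinearly. In this section we show that it does
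exclude a continuous path of wavetrains.

Fix $m\in\Lambda$ with $L:=|m|\ge2$. Let $\cC$ consist of $e_1,\dots,e_N,m$,
together with their negatives in case (K). A compact set $\Gamma$ of parameters
$(\mu,k)$ is a \emph{barrier} for $m$ if there are $\nu,\tau>0$ such that on
$\Gamma$
\begin{align}
|D_m(k)|+|D_n(k)|&\ge\nu|n|^{-\tau}&&\text{for }n\in\Lambda\setminus\cC\,,\label{B1}\\
|D_m(k)|+|n\cdot k|&\ge\nu|n|^{-\tau}&&\text{for }0\ne n\in\Lambda-\Lambda\,,\label{B2}\\
R_m(\mu,k)&\ne0&&\text{wherever }D_m(k)=0\,.\label{B3}
\end{align}
A continuous path in $\cW(a,s,M)$ \emph{crosses} $\Gamma$ if $(\mu,k)$ stays in
$\Gamma$ and $D_m(k)$ takes both of the values $\pm\sqrt a$. Given a barrier, fix
\begin{equation}\label{consts}
\delta=\frac1{4(\tau+N+3)}\,,\qquad n_a=a^{-\delta}\,,\qquad
\text{an integer }s\ge N+3+\frac{L+1}\delta\,.
\end{equation}

\begin{theorem}\label{thm-barrier}
Let $\Gamma$ be a barrier. For every $M$ there are $a_0,c_0>0$ such that, for
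$0<a<a_0$, every path in $\cW(a,s,M)$ which crosses $\Gamma$ has a point at which
$|D_m(k)|\le\sqrt a$ and
\[
|E_n|\ge c_0|n|^3a^L\quad\text{for some }n\in\Lambda\text{ with }|n|\le n_a\,.
\]
\end{theorem}

\begin{proof}
Restrict to a subpath on which $|D_m|\le\sqrt a$, with the values $\pm\sqrt a$ at
its ends. Suppose that $|E_n|<c_0|n|^3a^L$ along it for all $|n|\le n_a$, where
$c_0\le1$. Truncate $G$ at degree $L$. Then \eqref{En2} holds with an error
$O(|n|a^{L+1})$.

Since $D_{e_j}=0$ and $|z_j|\ge a$, the equations with $n=e_j$ give $\eta=O(a)$.
Put $d_n=D_n(k)-n\cdot\eta$. By \eqref{B1} and \eqref{consts}, for small $a$,
\begin{equation}\label{dn}
|d_n|\ge\tfrac12\nu|n|^{-\tau}\qquad\text{for }n\in\Lambda\setminus\cC\,,\ |n|\le n_a\,.
\end{equation}
Let $\cT$ be the Fourier multiplier equal to $-b(n\cdot k)/d_n$ on these harmonics
and to zero on all others. Its norm with respect to $\|\cdot\|_0$ is $O(a^{-1/4})$.
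Write $V=Z+W+V'$, where $Z$ contains the harmonics in $\cC$, $W$ those in
\eqref{dn}, and $V'$ the rest. Then $\|V'\|_0\le Ma\,n_a^{-s}=O(a^{L+1})$. Dividing
\eqref{En2} by $d_n$ and summing gives
\begin{equation}\label{Weq}
\|W-\cT G(Z+W)\|_0\le Cn_a^{N+\tau+3}a^L=Ca^{L-1/4}\,.
\end{equation}

We now replace $W$ by a polynomial in $z_j$, $\zeta:=V_m$ and their conjugates. For
$2\le j\le L$, let $W_j$ be the part of $\cT G(Z+W_2+\dots+W_{j-1})$ which is
homogeneous of degree $j$ in these variables. Set $\widetilde W=W_2+\dots+W_L$. Only
harmonics with $|n|\le L^2$ occur. The coefficients of this polynomial are therefore
bounded, and they are real and continuous along the path. By construction
\[
\|\widetilde W-\cT G(Z+\widetilde W)\|_0\le Ca^{L+3/4}\,.
\]
On a ball of radius $O(a)$ the map $\cT G$ has Lipschitz constant $O(a^{3/4})$.
Comparison with \eqref{Weq} gives $\|W-\widetilde W\|_0\le Ca^{L-1/4}$, and so
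\[
G(V)_m=G(Z+\widetilde W)_m+O(a^{L+3/4})\,.
\]

A monomial $z^{n'}\bar z^{\,n''}\zeta^i\bar\zeta^j$ contributes to the harmonic $m$
only if $n'-n''=(1-i+j)m$. Its degree is then at least $|1-i+j|L+i+j$. If the degree
is at most $L$, then either $i=j+1$ and $n'=n''$, or the monomial is $z^{[m]}$. In
the first case it is $\zeta$ times a real number. The coefficient of $z^{[m]}$ is
given by \eqref{rec} with $d_n$ in place of $D_n$, so it equals $R_m+O(a)$.
Therefore
\begin{equation}\label{reduced}
E_m=\Delta\,\zeta+b(m\cdot k)R_m(\mu,k)\,z^{[m]}+O(a^{L+3/4})\,,
\end{equation}
where $\Delta=D_m(k)+O(a)$ is \emph{real} and continuous along the path.

The function $\Delta$ has opposite signs at the two ends, so it vanishes somewhere.
By \eqref{B2}, \eqref{B3} and compactness, $|b(m\cdot k)R_m|\ge c>0$ on the subpath
when $a$ is small. Also $|z^{[m]}|\ge a^L$. At a zero of $\Delta$ we obtain
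$|E_m|\ge\frac12ca^L$, which is a contradiction if $c_0<c/(2L^3)$.
\end{proof}

\section{Resonances of high order}\label{sec-res}

It remains to find barriers. Fix an open box of wavenumbers. In case (C) label the
phases so that $1,2,3\in I_1$ and $4\in I_2$. Put $\kappa_j=k_j$ for (K), and
$\kappa_j=k_j-k_3$ for (S) and (C). In the latter cases the divisors depend only on
$\kappa$, by Galilean invariance. After shrinking the box we may assume that
$\kappa_1\kappa_2<0$. For (K) this is achieved by reversing the sign of $\theta_2$
if necessary, and otherwise by relabelling so that $k_3$ lies between $k_1$ and
$k_2$.

For a pair $n=(n_1,n_2)$ of non-negative integers let
\[
K_n=n_1\kappa_1+n_2\kappa_2\,,\qquad
\Omega_n=\begin{cases}n_1\kappa_1^3+n_2\kappa_2^3&\text{for (K)},\\
n_1\kappa_1^2+n_2\kappa_2^2&\text{for (S), (C)}.\end{cases}
\]
A pair with $m_1,m_2\ge2$ and sum $\ell=m_1+m_2$ determines a harmonic, also denoted
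by $m$:
\begin{equation}\label{table}
\begin{array}{lll}
\text{(K)}&m=(m_1,m_2,0,\dots)\,,&D_m=\Omega_m-K_m^3\,,\\[1mm]
\text{(S)}&m=(m_1,m_2,1-\ell,0,\dots)\,,&D_m=K_m^2-\Omega_m\,,\\[1mm]
\text{(C)}&m=(m_1,m_2,-\ell,1,0,\dots)\,,\quad&D_m=K_m^2+2\kappa_4K_m-\Omega_m\,.
\end{array}
\end{equation}
Call $m$ \emph{admissible} if $m_1,m_2$ are coprime and $D_m$ is irreducible over
$\Q$. For (K) and (S), a \emph{sheet} of the resonance is a set
$\{\kappa_2=r\kappa_1\ne0\}$, where $r$ is a real root of the binary form $D_m$. For
(C) there is one sheet, the graph $2\kappa_4=\Omega_m/K_m-K_m$ over $\{K_m\ne0\}$.
For admissible $m$ the gradient of $D_m$ does not vanish on a sheet.

\begin{lemma}\label{lem-locate}
For every sufficiently large integer $\ell$ there is an admissible $m$ with
$m_1+m_2=\ell$ which has a sheet meeting the box.
\end{lemma}

\begin{proof}
Take a segment in the box along which only $k_2$ varies. Since
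$\kappa_1\kappa_2<0$, there are $0<x_1<x_2<1$ with the following property. If
$m_2/\ell\in[x_1,x_2]$, then $K_m$ has opposite signs at the ends of the segment,
and $|K_m|\ge c\ell$ there. On the other hand $\Omega_m=O(\ell)$. For (K) and large
$\ell$ it follows that $D_m$ has opposite signs at the ends. For (S) and (C), $D_m$
is positive at the ends and equals $-\Omega_m<0$ where $K_m=0$. In each case a sheet
meets the segment.

By the prime number theorem the number of primes in $[x_1\ell,x_2\ell]$ tends to
infinity. For large $\ell$ at most three of them divide $(\ell-1)\ell(\ell+1)$. Let
$m_2$ be one of the others, so that $m_2\nmid m_1^3-m_1$. In cases (K) and (S) the
coefficient of the pure power of $\kappa_1$ in $D_m$ is then prime to $m_2$. All the
other coefficients are divisible by $m_2$, and that of the pure power of $\kappa_2$
is not divisible by $m_2^2$. Eisenstein's criterion applies. In case (C), $D_m$ is
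irreducible because it is linear in $\kappa_4$ and $K_m$ does not divide the definite
form $\Omega_m$.
\end{proof}

The next lemma, proved in the appendix, reduces the construction of barriers to
\eqref{B3}.

\begin{lemma}\label{lem-dio}
Let $m$ be admissible and let $\Sigma$ be one of its sheets.
\begin{itemize}
\item[(i)] No $D_n$ with $n\in\Lambda\setminus\cC$ vanishes identically on $\Sigma$.
Hence $R_m$ restricts to a rational function on $\Sigma$.
\item[(ii)] The following holds for almost every $k_*\in\Sigma$. If
$R_m(\mu_*,k_*)\ne0$, then every sufficiently short piece, around $(\mu_*,k_*)$, of a
$C^1$ arc transversal to $\{D_m=0\}$ at that point is a barrier.
\item[(iii)] For (K) with $N=2$, and for (S) with $N=3$, every compact set on which
$D_m(k)=0$ implies $k\in\Sigma$ and $R_m(\mu,k)\ne0$ is a barrier.
\end{itemize}
\end{lemma}

\section{Non-vanishing of the resonant coefficients}\label{sec-nonzero}

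Only monomials which divide $z^{[m]}$ enter the computation of $R_m$. The recursion
\eqref{rec} can therefore be written with formal power series in two variables
$z_1,z_2$. Such series are classical in soliton theory (\textsc{Rosales}~\cite{ros}).
Their reduction to an ordinary differential equation at equal wavenumbers is the
device used for threshold amplitudes by \textsc{Brown}~\cite{brown}. In this section
indices are pairs, $|n|=n_1+n_2$, and a subscript $n$ on a series denotes the
coefficient of $z_1^{n_1}z_2^{n_2}$. Let $\sK$ and $\sO$ be the commuting derivations
which multiply that coefficient by $K_n$ and $\Omega_n$.

For (K), set all variables other than $z_1,z_2$ to zero. The series
$\sum v_nz^{[n]}$ becomes $\rho=z_1+z_2+\cdots$, with
\begin{equation}\label{serK}
(\sK^3-\sO)\rho=\sK\,G(\rho)\,,\qquad R_m=G(\rho)_m\,.
\end{equation}
For (S), do the same but keep $\bar z_3=1$. The series and its conjugate become
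$\psi=z_1+z_2+\cdots$ and $\phi=1+\cdots$. With $\rho=\psi\phi$,
\begin{equation}\label{serS}
(\sK^2-\sO)\psi=g(\rho)\psi\,,\qquad(\sK^2+\sO)\phi=g(\rho)\phi\,,\qquad
R_m=\big(g(\rho)\psi\big)_m\,.
\end{equation}

\subsection{Pure powers}

\begin{theorem}\label{thm-padic}
Consider (K) with $G(\rho)=\rho^{d+1}$ and $d\ge3$, or (S) with $g(\rho)=\rho^d$ and
$d\ge2$. Let $m$ be admissible, and suppose that $p=m_1+m_2$ is a prime with $p>d+2$
and $p\equiv1\pmod d$. Then $R_m$ vanishes nowhere on the sheets of $m$.
\end{theorem}

\begin{proof}
Write $p=1+dJ$. By homogeneity we may put $(\kappa_1,\kappa_2)=(1,1+h)$, so that all
coefficients lie in $\Q(h)$. Let $|\cdot|_p$ be the $p$-adic absolute value, with
$|p|_p=1/p$, and introduce the ring
\[
\cA=\{A/B:\ A,B\in\Z[h]\,,\ p\nmid B(0)\}\,.
\]
The Taylor coefficients at $h=0$ of an element of $\cA$ are $p$-integral, and its
Taylor series converges to it $p$-adically for $|h|_p<1$. Write
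$\rho_m(h)=\sum_ir_ih^i$. We shall evaluate this series at the zero of
$K_m=p+m_2h$, namely
\[
h_*=-p/m_2\,,\qquad|h_*|_p=1/p\,.
\]

\emph{Step 1: the coefficient $r_0$.} At $h=0$ none of the divisors in the recursions
vanishes, and the series depend only on $z=z_1+z_2$. Substitution in \eqref{serK} and
\eqref{serS}, with $\sK=\sO=z\partial_z$, shows that
\begin{equation}\label{explicit}
\rho=z(1-\beta z^d)^{-2/d}\,,\qquad\text{and for (S)}\qquad
\phi=(1-\beta z^d)^{-1/d}\,,\quad\psi=z\phi\,.
\end{equation}
Here $\beta=1/(2d+4)$ for (K) and $\beta=1/(d+1)$ for (S). Hence
\begin{equation}\label{r0}
r_0=\binom p{m_1}\frac{\beta^J}{d^JJ!}\prod_{i=0}^{J-1}(2+di)\,,\qquad|r_0|_p=\frac1p\,.
\end{equation}
Indeed $2+d(J-1)=p+1-d<p$, so the only factor $p$ is the one in the binomial
coefficient.

\emph{Step 2: the coefficient $r_1$.} Run the same recursion with $p$ variables
$y_1,\dots,y_p$ in place of $z_1,z_2$, each with its own wavenumber. The coefficient
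of $y_1\cdots y_p$ in $\rho$ is a symmetric function of these wavenumbers. It is
homogeneous of degree $-2J$ and regular at $(1,\dots,1)$. By Euler's identity each of
its partial derivatives at that point is $-2J/p$ times its value. When $m_1$ of the
wavenumbers equal $1$ and $m_2$ equal $1+h$, the function equals
$m_1!\,m_2!\,\rho_m(h)$, as one sees by substituting the two corresponding sums of the
$y_i$ for $z_1$ and $z_2$. Thus
\begin{equation}\label{r1}
r_1=-2J\,\frac{m_2}p\,r_0\,,\qquad\text{that is,}\qquad r_1h_*=2Jr_0\,.
\end{equation}

\emph{Step 3: the gKdV equation.} The coefficient $\rho_n$ is zero unless
$|n|\equiv1\pmod d$. If in addition $1<|n|<p$, then $|n|\le p-3$, and the divisor at
$h=0$, which is $|n|^3-|n|$, is prime to $p$. By induction $\rho_n\in\cA$ for $|n|<p$,
and hence $R_m\in\cA$.

Suppose that $R_m$ vanishes at a real root of $D_m$. By irreducibility $D_m$ divides
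its numerator in $\Q[h]$. The coefficient of $h$ in $D_m$ is $-3m_2(p^2-1)$, which is
prime to $p$. Gauss's lemma gives $R_m/D_m\in\cA$. Thus $\rho_m=-K_mR_m/D_m$ lies in
$\cA$ and vanishes at $h_*$. By \eqref{r1},
\[
\big|(1+2J)r_0\big|_p=\Big|\sum_{i\ge2}r_ih_*^i\Big|_p\le p^{-2}\,.
\]
By \eqref{r0}, $p$ divides $2J+1$. This is impossible, since $0<2J+1<p$ for $d\ge3$.

\emph{Step 4: the NLS equation.} Now $\psi_n=0$ unless $|n|\equiv1$, and $\phi_n=0$
unless $|n|\equiv0\pmod d$. Their divisors at $h=0$ are $|n|(|n|-1)$ and
$|n|(|n|+1)$. By induction $\psi_n\in\cA$ for $|n|\le p-d$ and $\phi_n\in\cA$ for
$|n|\le p-d-1$. These are the only coefficients entering $R_m$, so $R_m\in\cA$.
Suppose that $R_m$ vanishes at a real root of $D_m$. The coefficient of $h$ in $D_m$
is $2m_2(p-1)$, and the argument of Step 3 gives $\psi_m=R_m/D_m\in\cA$. Consequently
\begin{equation}\label{rhom}
\rho_m-\phi_{m-e_1}-\phi_{m-e_2}\in\cA\,.
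\end{equation}

Let $n=m-e_1$ or $n=m-e_2$, and write $\phi_n=\sum q_ih^i$. The second equation of
\eqref{serS} gives
\[
\big(p(p-1)+2pn_2h+n_2(n_2+1)h^2\big)\phi_n=(\psi^d\phi^{d+1})_n\in\cA\,.
\]
Hence $|q_i|_p\le\max\{p,\ |q_{i-1}|_p,\ p|q_{i-2}|_p\}$ for $i\ge2$. By
\eqref{explicit}, $q_0$ is $p$-integral. So is $q_1$, since the argument of Step 2
gives $q_1=-2Jn_2q_0/(p-1)$. It follows that $|q_i|_p\le p^{i/2}$, and by \eqref{rhom}
\begin{equation}\label{ri}
|r_i|_p\le p^{i/2}\qquad\text{for all }i\,.
\end{equation}
In particular the Taylor series of $\rho_m$ converges to it for $|h|_p<p^{-1/2}$.

Conservation of mass and momentum take the following form. With
$\Pi=\phi\,\sK\psi-\psi\,\sK\phi$, equations \eqref{serS} give
\[
\sO\rho=\sK\Pi\,,\qquad
\sO\Pi=\sK S\,,\qquad S:=\sK^2\rho-4(\sK\psi)(\sK\phi)-\frac{2d}{d+1}\rho^{d+1}\,.
\]
Thus $\Omega_m^2\rho_m=K_m^2S_m$. The coefficient $S_m$ is a polynomial in
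$\phi_{m-e_1}$, $\phi_{m-e_2}$ and elements of $\cA$, all of which are regular at
$h_*$. Also $\Omega_m(h_*)>0$. So $\rho_m$ has a \emph{double} zero at $h_*$, and
\[
0=2\rho_m(h_*)-h_*\rho_m'(h_*)=\sum_{i\ge0}(2-i)r_ih_*^i\,.
\]
The term $i=2$ is absent, and by \eqref{ri} the terms with $i\ge3$ have $p$-adic size
at most $p^{-3/2}$. By \eqref{r1}, $|(2+2J)r_0|_p\le p^{-3/2}$. By \eqref{r0}, $p$
divides $J+1$. This is impossible, since $0<J+1<p$ for $d\ge2$.
\end{proof}

The two divisibility conditions recognize the integrable equations: $2J+1=p$ for the
modified KdV equation, and $J+1=p$ for the cubic NLS equation. As an example, take
$f(u)=u^4$, $\mu=0$ and $m=(5,2)$. The theorem applies with $p=7$, and the sheet is
$k_2/k_1=r$, where $r\approx-6.72$ is the real root of $r^3+10r^2+25r+20$.

\subsection{General scalar nonlinearities}

Put $F_j=f^{(j+1)}(\mu)/(j+1)!$ for (K), with $\mu$ fixed, and $F_j=g^{(j)}(0)/j!$
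for (S).

\begin{theorem}\label{thm-general}
Suppose that $F_j\ne0$ for some $j\ge3$ in case (K), or for some $j\ge2$ in case (S).
Then there are infinitely many $\ell$ such that, for every admissible $m$ with
$m_1+m_2=\ell$, the function $R_m$ does not vanish identically on any sheet.
\end{theorem}

\begin{proof}
By induction from \eqref{serK} or \eqref{serS}, $R_m$ is a linear combination of the
products $F_{j_1}\cdots F_{j_J}$ with $j_i\ge1$ and $j_1+\dots+j_J=\ell-1$. The sum
$R_m^{(J)}$ of the terms with $J$ factors is homogeneous of degree $2-2J$ in $\kappa$.
A sheet is invariant under dilation. So if $R_m$ vanishes identically on it, then so
does every $R_m^{(J)}$.

If infinitely many $F_j$ are non-zero, take $\ell$ with $F_{\ell-1}\ne0$ and note that
$R_m^{(1)}=\binom\ell{m_1}F_{\ell-1}$. Otherwise let $d$ be the largest index with
$F_d\ne0$. By Dirichlet's theorem there are infinitely many primes $\ell=1+dJ>d+2$. For
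these, $R_m^{(J)}$ is $F_d^J$ times the coefficient for the pure power, and Theorem
\ref{thm-padic} applies.
\end{proof}

\subsection{The coupled equations}

\begin{theorem}\label{thm-cnls}
In case (C), suppose that $\alpha\ne0$ and $\alpha\ne\gamma_1$. For every admissible
$m$, the function $R_m$ does not vanish identically on the sheet.
\end{theorem}

\begin{proof}
The monomial $z^{[m]}$ contains $z_4$ once and does not contain $\bar z_4$. So the
conjugate of the second component drops out, and the first component is given by
\eqref{serS} with $g(\rho)=\gamma_1\rho$. The second component is $z_4\chi$, where
$\chi=1+\cdots$ satisfies
\begin{equation}\label{chi}
(\sK^2+2\kappa_4\sK-\sO)\chi=\alpha\rho\chi\,,\qquad R_m=\alpha(\rho\chi)_m\,.
\end{equation}
The first component can be found by the Cole--Hopf and Darboux transformations. Let
\[
\Phi=1-\frac{\gamma_1}2\Big(\frac{z_1}{\kappa_1^2}+\frac{z_2}{\kappa_2^2}\Big)\,,\qquad
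w=\sK\log\Phi\,.
\]
Then $\sO\Phi=\sK^2\Phi$ and $\sO w=\sK^2w+2w\sK w$. From these identities one checks
that \eqref{serS} is solved by $\rho=-(2/\gamma_1)\sK w$, $\phi=1/\Phi$ and
$\psi=\Phi\rho$. In particular
\begin{equation}\label{rhoC}
\rho_m=K_m^2\Big(\frac{\gamma_1}2\Big)^{\ell-1}
\frac{(\ell-1)!}{m_1!\,m_2!}\,\kappa_1^{-2m_1}\kappa_2^{-2m_2}\,.
\end{equation}
The same identities show that, for $\alpha=\gamma_1$, equation \eqref{chi} is solved by
$\chi=1-w/\kappa_4$. For that value of $\alpha$, therefore, $R_m=D_m\chi_m$ vanishes
identically on the sheet.

For general $\alpha$, iteration of \eqref{chi} gives $R_m=\sum_i\alpha^iS_i$, with
\[
S_i=\sum_{n^1+\dots+n^i=m}
\frac{\rho_{n^1}\cdots\rho_{n^i}}{D_{n^1}D_{n^1+n^2}\cdots D_{n^1+\dots+n^{i-1}}}\,,
\qquad D_n=K_n^2+2\kappa_4K_n-\Omega_n\,,
\]
where the pairs $n^j$ are non-zero. Move along the sheet with $\kappa_1=m_2$ and
$\kappa_2\to-m_1$, so that $K_m\to0$. Since $m_1,m_2$ are coprime, $K_n$ has a non-zero
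limit for each pair $n\le m$ other than $0$ and $m$. For such $n$,
\[
\frac1{D_n}=\frac{K_m}{\Omega_mK_n}+O(K_m^2)\,.
\]
Hence $S_i=O(K_m^3)$ for $i\ge4$, and
\[
S_3=-\frac{K_m^2}{\Omega_m^2}\sum_{n^1+n^2+n^3=m}
\frac{\rho_{n^1}\rho_{n^2}\rho_{n^3}}{K_{n^1}K_{n^3}}+O(K_m^3)\,.
\]
The sum of $1/(K_{n^1}K_{n^3})$ over cyclic permutations is
$K_m/(K_{n^1}K_{n^2}K_{n^3})$, so $S_3=O(K_m^3)$ too. We have $S_1=\rho_m$, and the
case $\alpha=\gamma_1$ now gives $S_2=-\rho_m/\gamma_1+O(K_m^3)$. Therefore
\[
R_m=\alpha\Big(1-\frac\alpha{\gamma_1}\Big)\rho_m+O(K_m^3)\,.
\]
By \eqref{rhoC} this is non-zero for small $K_m\ne0$.
\end{proof}

\section{Comparison with exact solutions}\label{sec-exact}

Let $\cQ$ be a compact rectangle with non-empty interior in the $(X,T)$-plane. A
\emph{modulated wavetrain} in $\cW(a,s,M)$ consists of a continuous map
$P\mapsto(\mu,k,\omega,V)(P)$ from $\cQ$ to $\cW(a,s,M)$, together with phases
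$\Theta^\eps\in C^1(\cQ,\R^N)$ such that
$(\partial_X\Theta^\eps,-\partial_T\Theta^\eps)\to(k,\omega)$ uniformly as $\eps\to0$.
It defines the approximation
\[
u^\eps_\app(x,t)=\mu(P)+V\big(\eps^{-1}\Theta^\eps(P);P\big)\,,\qquad P=(\eps x,\eps t)\,.
\]
The dependence of the phases on $\eps$ allows for phase corrections. We do not assume
that the profiles are exact, or that the parameters obey any particular WMEs, so
truncated Stokes expansions are included. The modulated wavetrain \emph{crosses} a
barrier if its restriction to some path in $\cQ$ does. By a solution $u^\eps$ we mean a
bounded distributional solution of \eqref{pde} in the interior of $\eps^{-1}\cQ$.

\begin{theorem}\label{thm-exact}
Let $\Gamma$ be a barrier, with $L$ and $s$ as in \S\ref{sec-passage}. For every $M$
there are $a_0,c_1>0$ with the following property. Let $0<a<a_0$, and let a modulated
wavetrain in $\cW(a,s,M)$ cross $\Gamma$. Then there is a non-empty relatively open set
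$B\subset\cQ$ such that
\begin{equation}\label{L1}
\liminf_{\eps\to0}\frac1{|B|}\int_B|u^\eps-u^\eps_\app|\,dX\,dT\ge c_1a^L
\end{equation}
for all solutions with $|u^\eps|\le2M$. Moreover, \eqref{lower} holds with $c=c_1$ for
all solutions.
\end{theorem}

\begin{proof}
Let $P_*\in\cQ$ and $n$ be the point and harmonic provided by Theorem
\ref{thm-barrier}. Freeze the parameters at $P_*$, and for $\theta\in\R^N$ set
$w_\theta(x,t)=U(\theta+kx-\omega t)$. Choose a non-negative
$\Xi\in C_c^\infty((0,1)^2)$ with integral one. For $\sigma\ge1$ define
\[
I_\sigma=\iint\cE(w_\theta)\,\re^{-\ri n\cdot(\theta+kx-\omega t)}\,
\sigma^{-2}\,\Xi(x/\sigma,t/\sigma)\,dx\,dt\,,
\]
where in case (C) we take the component to which $n$ belongs.

Expand $\cE(w_\theta)$ in its harmonics $n'$. The term $n'=n$ contributes $E_n$. If
$n'\ne n$ and $|n'|\le n_a$, then \eqref{B2} gives
$|(n'-n)\cdot k|\ge\nu(2n_a)^{-\tau}-\sqrt a>0$. These finitely many terms tend to zero
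as $\sigma\to\infty$, uniformly in $\theta$. Finally, $U$ and $F(U)$ are bounded in
$C^s$, so $|E_{n'}|\le C|n'|^{3-s}$. The terms with $|n'|>n_a$ thus contribute at most
$Cn_a^{N+3-s}\le Ca^{L+1}$. For small $a$ we can therefore fix $\sigma$, independently
of $\theta$, so that $|I_\sigma|\ge\frac12c_0|n|^3a^L$.

Let $u$ be any solution on the square $(0,\sigma)^2$ with $|u|\le2M$. In $I_\sigma$
replace $\cE(w_\theta)$ by $\cE(w_\theta)-\cE(u)$ and integrate by parts. At most three
derivatives fall on the test function, and $F$ is Lipschitz on bounded sets. So
$|I_\sigma|$ is at most $C|n|^3$ times the mean of $|u-w_\theta|$, with $C$ independent
of $\sigma$. Hence
\begin{equation}\label{square}
\frac1{\sigma^2}\iint_{(0,\sigma)^2}|u-w_\theta|\,dx\,dt\ge2c_1a^L
\qquad\text{for every }\theta\,,
\end{equation}
where $c_1>0$ depends only on the equation, $\Gamma$ and $M$.

Let $B$ be the intersection of $\cQ$ with a small disc centred at $P_*$. If the disc and
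$\eps$ are small enough, then on every square of side $\sigma$ in $\eps^{-1}B$ the
function $u^\eps_\app$ differs by at most $c_1a^L$ from a translate of some $w_\theta$.
This follows from continuity at $P_*$ and the convergence of $\nabla\Theta^\eps$. By
\eqref{square} the mean of $|u^\eps-u^\eps_\app|$ over each such square is at least
$c_1a^L$. Disjoint squares fill all but a fraction $o(1)$ of $\eps^{-1}B$, which proves
\eqref{L1}. If the bound $|u^\eps|\le2M$ fails for some $\eps$, then the $L^\infty$ error
is at least $M(1-a)$. This gives the last assertion.
\end{proof}

\subsection{Summary of the main results}\label{sec-summary}

\begin{theorem}\label{thm-A}
Let $\cP$ be a non-empty open set of parameters, and assume \eqref{H}. Then there are a
harmonic $m$ and a non-empty relatively open piece of the hypersurface
$\cP\cap\{D_m=0\}$ with the following properties.
\begin{itemize}
\item[(i)] At almost every point of the piece, every transversal $C^1$ arc is a barrier
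once it is shortened sufficiently.
\item[(ii)] For (K) with $N=2$, and for (S) with $N=3$, every sufficiently small closed
ball centred on the piece is a barrier.
\end{itemize}
Every modulated wavetrain of sufficiently small amplitude which crosses one of these
barriers obeys the lower bounds of Theorem \ref{thm-exact}, with $L=|m|$.
\end{theorem}

\begin{proof}
In case (K) fix a value $\mu$ occurring in $\cP$ with $f''''(\mu)\ne0$. Choose a box of
wavenumbers $k$ with $(\mu,k)\in\cP$. Lemma \ref{lem-locate}, together with Theorem
\ref{thm-general} or \ref{thm-cnls}, gives an admissible $m$ and a sheet $\Sigma$ which
meets the box and on which $R_m\not\equiv0$. A non-zero rational function on $\Sigma$
cannot vanish on an open subset. So the points of $\cP$ with $k\in\Sigma$ at which $R_m$
is regular and non-zero form a non-empty relatively open set. Apply Lemma \ref{lem-dio}
and Theorem \ref{thm-exact}.
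\end{proof}

\begin{theorem}\label{thm-B}
Under the same hypotheses there is an $s$ such that, for every $M$ and all sufficiently
small $a>0$, there is no continuous map $(\mu,k)\mapsto(\omega,V)$ on $\cP$ whose values
are exact wavetrains in $\cW(a,s,M)$.
\end{theorem}

\begin{proof}
Restrict such a map to one of the arcs in Theorem \ref{thm-A}. For small $a$ the
resulting path crosses a barrier, and all $E_n$ vanish along it. This contradicts Theorem
\ref{thm-barrier}.
\end{proof}

Theorem \ref{thm-B} applies to any smooth family of wavetrains which bifurcates from the
constant state and is parametrized by $(\mu,k)$ and the amplitudes $z_j$. One shrinks
$\cP$ and sets $z_1=\dots=z_N=a$. Thus a gKdV equation with such a two-phase family has
$f''''=0$ on the range of $\mu$. An NLS equation with analytic $g$ and such a three-phase
family is linear or cubic.

For pure powers the barriers have no gaps, and every modulation is constrained. Call a
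modulated wavetrain \emph{valid} if $u^\eps-u^\eps_\app\to0$ in $L^\infty$ for some
solutions $u^\eps$.

\begin{theorem}\label{thm-C}
Consider (K) with $f(u)=\pm u^{d+1}$, $d\ge3$, $N=2$, or (S) with $g(\rho)=\pm\rho^d$,
$d\ge2$, $N=3$. For a sequence $a\to0$, let valid modulated wavetrains on $\cQ$ be given
which lie in $\cW(a,s,M_s)$ for every $s$, with $M_s$ independent of $a$. Suppose that
$(\mu,k)\to(0,k^0)$ uniformly. Suppose also that at each point the $k^0_j$ are non-zero
in case (K), and distinct in case (S). Then the ratio $\kappa_2^0/\kappa_1^0$ is constant
on $\cQ$.
\end{theorem}

\begin{proof}
Otherwise the ratio sweeps an interval. After the normalization of \S\ref{sec-res}, Lemma
\ref{lem-locate} and Theorem \ref{thm-padic} give a root $r$ in its interior such that
$R_m\ne0$ on the whole sheet when $\mu=0$. Take a path in $\cQ$ along which the ratio
passes from one side of $r$ to the other and stays close to $r$. By Lemma
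\ref{lem-dio}(iii), a small compact neighbourhood of its image under $(0,k^0)$ is a
barrier. For small $a$ it is crossed, contrary to Theorem \ref{thm-exact}.
\end{proof}

\section{Concluding Remarks}

For gKdV equations, and for NLS equations with analytic nonlinearity, the cancellation of
small divisors discussed in \cite{dub} has been shown to force integrability, even if it
is assumed only for the smallest relevant number of phases and an arbitrarily small set of
wavenumbers. Symmetries can still produce special modulations. For the quintic NLS
equation, the pseudo-conformal transformation turns any exact three-phase wavetrain into an
exact modulated one with non-constant wavenumbers. It preserves the ratio in Theorem
\ref{thm-C}.

The results concern the limit $\eps\to0$ at fixed amplitude. When $L$ is large the bound
$c_1a^L$ is very small. It is therefore consistent with the practical success of truncated
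multiphase expansions at moderate $\eps$. We have not determined what an exact solution does
at a barrier, although \eqref{reduced} suggests that it generates a new wave with its own
phase.

Two restrictions remain. The first is the small amplitude. Theorem \ref{thm-B} does not
exclude a family on an open set of parameters which stays away from zero amplitude. The
second is the homogeneity of the dispersion relation, which was used to reduce a general
nonlinearity to a pure power. The Klein--Gordon equations studied in \cite{ab70} lack this
property and are not covered.

\appendix
\section{Auxiliary Diophantine Estimates}

\begin{proof}[Proof of Lemma \ref{lem-dio}]
(i) Since $D_m$ is irreducible over $\Q$, it divides every rational polynomial which
vanishes on the hypersurface $\Sigma$. So no non-zero linear form $n\cdot k$ vanishes on
$\Sigma$. If $D_n$ vanishes there, then $D_n=qD_m$ for a constant $q$. If $q=0$, inspection
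of the coefficients gives $|n|=1$, and so $n\in\cC$. Let $q\ne0$.

For (K), the mixed terms give $n_i^2n_j=qm_i^2m_j$ for $i\ne j$. Hence $n=tm$ with $t^3=q$.
The coefficient of $k_1^3$ then gives $t=t^3$, so $n=\pm m$. For (S) and (C), the mixed terms
give $n_in_j=qm_im_j$ for $i\ne j$. Since $m$ has at least three non-zero entries, $n=tm$.
The entries of both $n$ and $m$ sum to one, so $n=m$.

(ii) On $\Sigma$ one wavenumber is a rational function of the others, which we let range over
a small box $Y$. Substitute it into $D_n$, where $n\in\Lambda\setminus\cC$, or into
$n\cdot k$, where $n\ne0$. In case (C) multiply also by $(2K_m)^2$. By (i) the result is a
non-zero polynomial $H_n$ on $Y$, of degree at most four. Its coefficients are integers in
case (C). In the other cases they are values at $r$ of integer polynomials of degree at most
three and height $O(|n|^3)$. Since $r$ is algebraic of degree at most three, Liouville's
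inequality shows that each non-zero coefficient has modulus at least $c|n|^{-6}$. Hence
$\sup_Y|H_n|\ge c|n|^{-6}$.

The Remez inequality of \textsc{Brudnyi \& Ganzburg}~\cite{bg} implies that, for a non-zero
real polynomial $H$ of degree at most four, the set $\{y\in Y:|H(y)|\le t\sup_Y|H|\}$ has
measure at most $Ct^{1/4}$. With $\tau_0=4N+10$, the measures of the sets
$\{|H_n|\le|n|^{-\tau_0}\}$ are therefore summable over $n$. By the Borel--Cantelli lemma,
for almost every $k_*\in\Sigma$ there is $\nu_0>0$ with
\begin{equation}\label{dio}
|D_n(k_*)|\ge\nu_0|n|^{-\tau_0}\quad(n\in\Lambda\setminus\cC)\,,\qquad
|n\cdot k_*|\ge\nu_0|n|^{-\tau_0}\quad(0\ne n\in\Lambda-\Lambda)\,.
\end{equation}
On a short transversal arc, $|k-k_*|\le C|D_m(k)|$. Hence
\[
|D_n(k)|+C|n|^3|D_m(k)|\ge\nu_0|n|^{-\tau_0}\,,
\]
and similarly for $n\cdot k$. This gives \eqref{B1} and \eqref{B2} with $\tau=\tau_0+3$.
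Condition \eqref{B3} holds by assumption.

(iii) In these cases every point of $\Sigma$ is obtained from any other by multiplication by
a non-zero scalar and, for (S), a common shift of the $k_j$. The quantities in \eqref{dio} are
homogeneous, and for (S) they are invariant under the shift. So \eqref{dio} holds uniformly on
compact subsets of $\Sigma$. The gradient of $D_m$ does not vanish on $\Sigma$. Each $k$ in the
given compact set therefore lies within $C|D_m(k)|$ of a fixed compact subset of $\Sigma$, and
we conclude as in (ii).
\end{proof}

\end{document}
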